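\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{cite,enumerate,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{claim}{Claim}

\allowdisplaybreaks

\title{\bf Sharpness of Lew's spectral gap condition for the vanishing of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large Laplacian spectral gaps force the cohomology of a simplicial complex to vanish. Let $X$ be a complex on $n$ vertices whose missing faces have dimension at most $d$, and let $\mu_j(X)$ be the smallest eigenvalue of its reduced $j$-dimensional Laplacian. Lew [arXiv:1706.00358] proved that $\widetilde H^k(X;\mathbb R)=0$ whenever
$$\mu_{d-1}(X)>\left(1-\binom{k+1}{d}^{-1}\right)n.$$
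The constant was known to be best possible for $d=1$, and Lew found extremal complexes for $(d,k)=(2,2)$ and $(2,4)$. In this paper, we prove that it is best possible for all $d$ and $k$, by constructing complexes homotopy equivalent to $S^k$ whose spectral gap is within $d+1$ of the threshold. We also show that Lew's recursive inequality for the spectral gaps is attained for all $d$ and $k$, and we lower the coefficient $r$ in his vector domination theorem to the optimal value $(r+1)/2$.
\end{abstract}

\section{Introduction}\label{section::1}

Throughout, $X$ is a \textit{simplicial complex} on a nonempty vertex set $V$ of size $n$, that is, a family of subsets of $V$ that contains all singletons and is closed under taking subsets. Its members are called \textit{faces}, and a set with $k+1$ elements has \textit{dimension} $k$. The inclusion-minimal non-faces are the \textit{missing faces} of $X$. We write $\mathcal M_r(X)$ for the set of missing faces of dimension $r$, and put
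\[J(X)=\{r:\mathcal M_r(X)\neq\varnothing\},\qquad h(X)=\max J(X).\]

Let $\delta_k:C^k(X)\to C^{k+1}(X)$ be the coboundary map on real cochains, with $C^{-1}(X)=\mathbb R$. For $0\le k\le\dim X$, the \textit{reduced Laplacian}
\[L_k(X)=\delta_{k-1}\delta_{k-1}^*+\delta_k^*\delta_k\]
is positive semidefinite, and its least eigenvalue $\mu_k(X)$ is called the $k$-th \textit{spectral gap} of $X$.

Eckmann \cite{Eck44} observed that $\mu_k(X)=0$ exactly when $\widetilde H^k(X;\mathbb R)\ne0$. Garland \cite{Gar73} used this to deduce the vanishing of cohomology from the spectra of links, and Kahle \cite{Kah14} applied Garland's method to random clique complexes. Aharoni, Berger and Meshulam \cite{ABM05} found a global version of the method, which needs only the spectral gap of the graph of a clique complex. Their work has applications to Hall-type theorems in the spirit of \cite{AH00,Mes01}. Other results on these Laplacians can be found in \cite{DR02,HJ13,Lew20,SY20}.

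Clique complexes are the complexes with $h(X)=1$. Lew \cite{Lew17} extended the results of \cite{ABM05} to every value of $h(X)$.

\begin{theorem}[{\cite[Theorem 1.2]{Lew17}}]\label{thm::recursion}
Let $X$ be a simplicial complex on $n$ vertices with $h(X)=d$. Then for $k\ge d$,
\[(k-d+1)\mu_k(X)\ge(k+1)\mu_{k-1}(X)-dn.\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Lew17}}]\label{thm::threshold}
Let $X$ be a simplicial complex on $n$ vertices with $h(X)=d$. If
\[\mu_{d-1}(X)>\left(1-\binom{k+1}{d}^{-1}\right)n,\]
then $\widetilde H^j(X;\mathbb R)=0$ for all $d-1\le j\le k$.
\end{theorem}

For $d=1$, the Tur\'an graphs show that this condition cannot be weakened \cite{ABM05}. For $d=2$, Lew gave two extremal complexes, whose cohomology was checked by computer. Their missing faces are the collinear triples of the affine plane $AG(2,3)$ for $k=2$, and of the projective space $PG(3,3)$ for $k=4$. He gave no examples with $d\ge3$. Thus the remark after \cite[Theorem 1.3]{Lew17} leaves the following problem open.

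\begin{problem}\label{prob::main}
Is the constant $1-\binom{k+1}{d}^{-1}$ in Theorem \ref{thm::threshold} best possible for all $d\geq 2$ and all $k$?
\end{problem}

We answer Problem \ref{prob::main} in the affirmative. In fact, we determine the largest value of $\mu_{d-1}(X)$ compatible with $\widetilde H^k(X;\mathbb R)\ne0$ up to an additive error that depends on neither $n$ nor $k$.

\begin{theorem}\label{thm::main}
Let $d\ge1$, $k\ge d-1$, $b=\binom{k+1}{d}$ and $n\ge k+1+b$. There is a simplicial complex $X$ on $n$ vertices, with $h(X)=d$ and homotopy equivalent to $S^k$, such that
\[\mu_{d-1}(X)=n-d-\left\lceil\frac{n-k-1}{b}\right\rceil>\left(1-\frac1b\right)n-(d+1).\]
Moreover, for all $d-1\le j\le k$,
\[0\le\left(1-\frac1b\binom{j+1}{d}\right)n-\mu_j(X)<(d+1)\binom{j+1}{d}.\]
\end{theorem}

The last assertion shows that one also gets the optimal constant when Theorem \ref{thm::recursion} is iterated from an intermediate dimension $j$. If we do not require $\mu_k(X)=0$, then no error term is needed.

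\begin{theorem}\label{thm::exact}
For all $k\ge d\ge1$ there is a simplicial complex $X$ on $n=3^{k+1}$ vertices, with $h(X)=d$, such that
\[\mu_j(X)=n-(d+1)\binom{j+1}{d}\qquad\mbox{for all $d-1\le j\le k$}.\]
In particular, equality holds in Theorem \ref{thm::recursion} in all dimensions $d,\ldots,k$.
\end{theorem}

Unlike Lew's two examples, the complexes in Theorem \ref{thm::main} need not meet the threshold exactly. We do not determine all pairs $(d,k)$ for which exact equality is possible. We do show that, for each $d\geq2$, complexes of the same type as the example from $AG(2,3)$ can meet the threshold for only finitely many $k$.

\begin{theorem}\label{thm::steiner}
Let $k\ge d\ge2$. Let $X$ be a simplicial complex on $n$ vertices with $J(X)=\{d\}$, in which any two missing faces share at most $d-1$ vertices. Suppose that $\mu_{d-1}(X)=\big(1-\binom{k+1}{d}^{-1}\big)n$ and $\widetilde H^k(X;\mathbb R)\ne0$. Then
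\[2^{k-d+3}-1\le(d+1)\binom{k+1}{d}.\]
Furthermore, if $d=2$, then $k=2$.
\end{theorem}

The main application of Theorem \ref{thm::recursion} in \cite{Lew17} is a lower bound for the connectivity
\[\eta(X)=1+\min\{j:\widetilde H^j(X;\mathbb R)\ne0\},\]
where $\min\varnothing=\infty$. The bound involves the \textit{vector domination number} $\Gamma(X)$, which was introduced for graphs in \cite{ABM05} and whose definition is recalled in Section \ref{section::3}.

\begin{theorem}[{\cite[Theorem 1.6]{Lew17}}]\label{thm::LewGamma}
Every simplicial complex $X$ satisfies
\[\Gamma(X)\le\sum_{r\in J(X)}r\binom{\eta(X)}{r}.\]
\end{theorem}

In contrast with Theorems \ref{thm::recursion} and \ref{thm::threshold}, this result can be improved for every $r\geq2$.

\begin{theorem}\label{thm::Gamma}
Every simplicial complex $X$ satisfies
\[\Gamma(X)\le\sum_{r\in J(X)}\frac{r+1}{2}\binom{\eta(X)}{r}.\]
For every $d\geq1$, equality holds for the boundary of the $d$-simplex, so no coefficient $(r+1)/2$ can be lowered. Moreover, for all $N\ge d$ there is a complex $X$ with $J(X)=\{d\}$, $\eta(X)=N$ and $\Gamma(X)\ge\binom Nd$.
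\end{theorem}

The same replacement of $r$ by $(r+1)/2$ can therefore be made in the Hall-type theorem \cite[Theorem 1.7]{Lew17}, which is derived from Theorem \ref{thm::LewGamma}.

\section{Preliminaries}\label{section::2}

For $k\ge-1$, let $\mathcal A^k$ be the space of alternating functions $V^{k+1}\to\mathbb R$, so that $\mathcal A^{-1}=\mathbb R$. Such a function vanishes on every tuple with a repeated entry. We identify $C^k(X)$ with the subspace of those $\varphi\in\mathcal A^k$ that vanish on all non-faces. Whenever a set is used as an argument, some order of its elements is understood, and juxtaposition denotes concatenation of tuples.

For a tuple $\sigma$, let $\sigma_i$ be obtained by deleting the entry $v_i$, and let $\sigma[a\to v]$ be obtained by writing $v$ in the place of the entry $a$. Define $\delta:\mathcal A^k\to\mathcal A^{k+1}$ by
\[\delta\varphi(\sigma)=\sum_{i=0}^{k+1}(-1)^i\varphi(\sigma_i),\qquad \sigma=(v_0,\ldots,v_{k+1}).\]
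Since $\varphi$ is alternating, this can be rewritten as
\begin{equation}\label{equ::swap}
\delta\varphi(v\sigma)=\varphi(\sigma)-\sum_{a\in\sigma}\varphi(\sigma[a\to v])
\end{equation}
for every ordered $(k+1)$-set $\sigma$ and every $v\in V$. For $\varphi\in C^k(X)$, the cochain $\delta_k\varphi$ agrees with $\delta\varphi$ on faces and is zero elsewhere.

We shall also need vertex weights. Let $y\in\mathbb R^V$ have positive entries, and put $W=\sum_{v}y_v$ and $y(\sigma)=\prod_{v\in\sigma}y_v$. We equip $\mathcal A^k$ with the inner product
\[\langle\varphi,\psi\rangle=\sum_{\sigma\in\binom V{k+1}}y(\sigma)\varphi(\sigma)\psi(\sigma).\]
The adjoint of $\delta$ is then given by
\[\partial\varphi(\tau)=\sum_{v\in V}y_v\varphi(v\tau).\]
As $\partial$ maps $C^k(X)$ into $C^{k-1}(X)$, its restriction is the adjoint of $\delta_{k-1}$. Denote the resulting Laplacian on $C^k(X)$ by $L_k^y$. If all weights equal $1$, then $W=n$ and $L_k^y=L_k(X)$. The weights are equal to $1$ in Sections \ref{section::5} and \ref{section::6}.

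\begin{theorem}[Simplicial Hodge theorem, \cite{Eck44,HJ13}]\label{thm::Hodge}
For any positive weights,
\[\widetilde H^k(X;\mathbb R)\cong\ker L_k^y=\{\varphi\in C^k(X):\delta_k\varphi=0,\ \partial\varphi=0\}.\]
\end{theorem}

It is convenient to restate Theorem \ref{thm::recursion} as follows.

\begin{lemma}\label{lem::monotone}
If $h(X)=d$, then the ratio $(n-\mu_j(X))/\binom{j+1}{d}$ is non-increasing in $j$ for $d-1\le j\le\dim X$.
\end{lemma}
\begin{proof}
Theorem \ref{thm::recursion} says that $(j-d+1)(n-\mu_j(X))\le(j+1)(n-\mu_{j-1}(X))$, and $\binom{j+1}{d}/\binom jd=(j+1)/(j-d+1)$.
\end{proof}

\section{Vector representations}\label{section::3}

We follow \cite{Lew17}. A \textit{vector representation} $P$ of $X$ consists of a map $P_\sigma$ from $V$ to a Euclidean space for every $r\in J(X)$ and every $\sigma\in\binom V{r-1}$. The Gram matrices $A_\sigma=(P_\sigma(v)\cdot P_\sigma(w))_{v,w\in V}$ are required to have non-negative entries and to satisfy
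\[A_\sigma(v,w)\ge1\qquad\mbox{whenever $\sigma\cup\{v,w\}\in\mathcal M_r(X)$}.\]
The \textit{value} of $P$ is
\[|P|=\min\left\{\sum_\sigma\mathbf 1^T\alpha_\sigma:\ \alpha_\sigma\in\mathbb R^V_{\ge0},\ \sum_\sigma A_\sigma\alpha_\sigma\ge\mathbf 1\right\},\]
and $\Gamma(X)$ is the supremum of $|P|$ over all vector representations. A vector $y\in\mathbb R^V_{\ge0}$ will be called \textit{admissible} for $P$ if $A_\sigma y\le\mathbf 1$ for all $\sigma$.

\begin{lemma}\label{lem::duality}
The value $|P|$ is the supremum of $\sum_vy_v$ over all admissible $y$. The supremum does not change if all entries of $y$ are required to be positive.
\end{lemma}
\begin{proof}
The zero vector is admissible, so the first statement is linear programming duality, with the value $\infty$ allowed. The admissible vectors form a convex set that contains $\varepsilon\mathbf 1$ for small $\varepsilon>0$. This gives the second statement.
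\end{proof}

\section{Key lemmas}\label{section::4}

We begin by expressing the Laplacian through the values of $\delta\varphi$ on non-faces.

\begin{lemma}\label{lem::identity}
Let $k\geq0$ and $\varphi\in C^k(X)$. Then
\[\langle L_k^y\varphi,\varphi\rangle=W\|\varphi\|^2-\sum_{\theta\in\binom V{k+2}\setminus X}y(\theta)\,\delta\varphi(\theta)^2.\]
\end{lemma}
\begin{proof}
For every tuple $\sigma=(v_0,\ldots,v_k)$,
\[\partial\delta\varphi(\sigma)=\sum_vy_v\left(\varphi(\sigma)-\sum_{i=0}^k(-1)^i\varphi(v\sigma_i)\right)=W\varphi(\sigma)-\delta\partial\varphi(\sigma).\]
Hence $\|\delta\varphi\|^2+\|\partial\varphi\|^2=W\|\varphi\|^2$. It remains to note that $\langle L_k^y\varphi,\varphi\rangle=\|\delta_k\varphi\|^2+\|\partial\varphi\|^2$, and that $\|\delta\varphi\|^2-\|\delta_k\varphi\|^2$ is the sum in the statement.
\end{proof}

For $r\in J(X)$ and $f\in\mathcal A^{r-1}$, let
\[Q_r(f)=\sum_{M\in\mathcal M_r(X)}y(M)\,\delta f(M)^2.\]
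For $\varphi\in\mathcal A^k$ and $\rho\in\binom V{k+1-r}$, define $\varphi_\rho\in\mathcal A^{r-1}$ by $\varphi_\rho(\tau)=\varphi(\tau\rho)$. Since a $(k+1)$-set has $\binom{k+1}{r}$ subsets of size $k+1-r$, we have
\begin{equation}\label{equ::norms}
\sum_{\rho\in\binom V{k+1-r}}y(\rho)\|\varphi_\rho\|^2=\binom{k+1}{r}\|\varphi\|^2.
\end{equation}

Passing to the cochains $\varphi_\rho$ is the localization used in \cite{Gar73,ABM05,Lew17}. The next lemma carries it out in a single step, which will give us access to the case of equality.

\begin{lemma}\label{lem::local}
Let $k\geq0$ and $\varphi\in\ker L_k^y$. Then
\[W\|\varphi\|^2\le\sum_{r\in J(X),\ r\le k+1}\ \sum_{\rho\in\binom V{k+1-r}}y(\rho)\,Q_r(\varphi_\rho).\]
\end{lemma}
\begin{proof}
Let $\theta$ be a non-face of size $k+2$. Choose a missing face $M\subseteq\theta$, and let $\rho=\theta\setminus M$. Deleting an element of $\rho$ from $\theta$ leaves a set that contains $M$, and $\varphi$ vanishes on such a set. Therefore $\delta\varphi(M\rho)=\delta\varphi_\rho(M)$, and so
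\[y(\theta)\,\delta\varphi(\theta)^2=y(\rho)\,y(M)\,\delta\varphi_\rho(M)^2.\]
Different sets $\theta$ give different pairs $(M,\rho)$. The result now follows from Lemma \ref{lem::identity}.
\end{proof}

Suppose that all weights equal $1$. For an ordered missing face $M$ of dimension $d$, let $b_M\in\mathcal A^{d-1}$ be defined by $\langle b_M,f\rangle=\delta f(M)$. It is supported on the $d$-subsets of $M$, and $\|b_M\|^2=d+1$. If $M=vS$, then \eqref{equ::swap} gives
\begin{equation}\label{equ::bM}
b_M(S)=1\quad\mbox{and}\quad b_M(S[a\to v])=-1\ \mbox{ for all $a\in S$}.
\end{equation}

\begin{lemma}\label{lem::Gram}
Suppose that $J(X)=\{d\}$ and that all weights equal $1$. Then $n-\mu_{d-1}(X)$ is the largest eigenvalue of the Gram matrix of the vectors $b_M$, $M\in\mathcal M_d(X)$.

If any two missing faces share at most $d-1$ vertices, then $n-\mu_{d-1}(X)=d+1$. In this case $Q_d(f)\le(d+1)\|f\|^2$, with equality if and only if $f$ is a linear combination of the $b_M$.
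\end{lemma}
\begin{proof}
Here $C^{d-1}(X)=\mathcal A^{d-1}$, and the non-faces of size $d+1$ are the missing faces. By Lemma \ref{lem::identity}, $n-\mu_{d-1}(X)$ is the maximum of $Q_d(f)=\sum_M\langle b_M,f\rangle^2$ over unit vectors $f$. This maximum is the largest eigenvalue of the Gram matrix. Under the additional hypothesis the vectors $b_M$ have disjoint supports, and the remaining assertions follow from Bessel's inequality.
\end{proof}

Our last lemma is the source of the coefficient $(r+1)/2$. The estimate for a single Gram matrix in its proof comes from \cite{ABM05}. The gain over Theorem \ref{thm::LewGamma} is due to \eqref{equ::CS}.

\begin{lemma}\label{lem::half}
Let $P$ be a vector representation of $X$, and suppose that the weight vector $y$ is admissible for $P$. Then for all $r\in J(X)$ and $f\in\mathcal A^{r-1}$,
\[Q_r(f)\le\frac{r+1}{2}\|f\|^2.\]
\end{lemma}
\begin{proof}
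For $\sigma\in\binom V{r-1}$, put $g_\sigma(v)=f(v\sigma)$. Let $M=(v_0,\ldots,v_r)$ be a missing face, and let $u_i=(-1)^if(M_i)$, so that $\delta f(M)=\sum_iu_i$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{equ::CS}
\sum_{i<j}(u_i+u_j)^2=\Big(\sum_iu_i\Big)^2+(r-1)\sum_iu_i^2\ge\frac{2r}{r+1}\,\delta f(M)^2.
\end{equation}
If $\sigma=M\setminus\{v_i,v_j\}$, then $(u_i+u_j)^2=(g_\sigma(v_i)-g_\sigma(v_j))^2$. This is clear when $M=v_iv_j\sigma$. Reordering $M$ multiplies the numbers attached to its vertices by a common sign, so it holds in general. Multiplying \eqref{equ::CS} by $y(M)$ and summing over $M$, we obtain
\begin{align*}
\frac{2r}{r+1}Q_r(f)&\le\sum_\sigma y(\sigma)\sum_{\{v,w\}:\ \sigma\cup\{v,w\}\in\mathcal M_r(X)}y_vy_w\big(g_\sigma(v)-g_\sigma(w)\big)^2\\
&\le\sum_\sigma y(\sigma)\cdot\frac12\sum_{v,w\in V}A_\sigma(v,w)\,y_vy_w\big(g_\sigma(v)-g_\sigma(w)\big)^2\\
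&=\sum_\sigma y(\sigma)\left(\sum_vy_v\,g_\sigma(v)^2\,(A_\sigma y)_v-\Big\|\sum_vy_v\,g_\sigma(v)P_\sigma(v)\Big\|^2\right)\\
&\le\sum_\sigma y(\sigma)\sum_vy_v\,g_\sigma(v)^2=r\|f\|^2.
\end{align*}
The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm::main}}\label{section::5}

We build the complex around a single maximal face $A$. Every other vertex is prevented from extending $A$ by exactly one $d$-subset of $A$, and these vertices are shared equally among the $d$-subsets.

\begin{proof}[Proof of Theorem \ref{thm::main}]
Let $V=A\sqcup D$, where $|A|=k+1$ and $|D|=n-k-1\ge b$. Partition $D$ into $b$ nonempty classes $D_S$, indexed by $S\in\binom Ad$, whose sizes differ by at most one. Let $X$ consist of all subsets of $V$ that contain none of the sets
\[S\cup\{v\},\qquad S\in\binom Ad,\quad v\in D_S.\]
These sets all have size $d+1$, so they are precisely the missing faces of $X$. In particular, $J(X)=\{d\}$.

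\begin{claim}\label{claim::1}
$X$ is homotopy equivalent to $S^k$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim::1}]
For $\rho\subseteq A$, let $D(\rho)$ be the union of the classes $D_S$ with $S\not\subseteq\rho$. The faces $\tau$ with $\tau\cap A=\rho$ are exactly the sets $\rho\cup\tau'$ with $\tau'\subseteq D(\rho)$. Since $D(A)=\varnothing$, the face $A$ is maximal, and $X'=X\setminus\{A\}$ is a subcomplex. If $\rho\ne A$, then some $d$-subset of $A$ contains an element of $A\setminus\rho$, and hence $D(\rho)\ne\varnothing$.

Go through the nonempty proper subsets $\rho$ of $A$ in order of non-increasing size, and at each step delete from $X'$ all faces $\tau$ with $\tau\cap A=\rho$. When $\rho$ is reached, these are all the remaining faces that contain $\rho$. Thus $\rho$ lies in the unique maximal face $\rho\cup D(\rho)\ne\rho$, and the deletion is a collapse. What is left at the end is the full simplex on $D(\varnothing)=D$. Hence $X'$ is contractible. As $X$ is obtained from $X'$ by attaching one $k$-cell, we have $X\simeq X/X'\cong S^k$.
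\end{proof}

\begin{claim}\label{claim::2}
$n-\mu_{d-1}(X)=d+\lceil(n-k-1)/b\rceil$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim::2}]
Fix an order on each $S$, and order the missing faces as $vS$. If $S\ne S'$, then the missing faces $vS$ and $v'S'$ meet in $S\cap S'$, which has fewer than $d$ elements. So $\langle b_{vS},b_{v'S'}\rangle=0$. If $v,v'\in D_S$ are distinct, then $S$ is the only $d$-set contained in both $vS$ and $v'S$, and $\langle b_{vS},b_{v'S}\rangle=1$ by \eqref{equ::bM}. The Gram matrix is therefore block diagonal. The block belonging to $S$ is $dI+\mathbf 1\mathbf 1^T$, of order $|D_S|$, and its largest eigenvalue is $d+|D_S|$. Now apply Lemma \ref{lem::Gram}.
\end{proof}

By Claim \ref{claim::2}, $n-\mu_{d-1}(X)<n/b+d+1$, which proves the first assertion. By Claim \ref{claim::1} and Theorem \ref{thm::Hodge}, $\mu_k(X)=0$. Lemma \ref{lem::monotone} now yields
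\[\frac nb=\frac{n-\mu_k(X)}{\binom{k+1}{d}}\le\frac{n-\mu_j(X)}{\binom{j+1}{d}}\le n-\mu_{d-1}(X)<\frac nb+d+1\]
for all $d-1\le j\le k$. This is the second assertion.
\end{proof}

\section{Proofs of Theorems \ref{thm::exact} and \ref{thm::steiner}}\label{section::6}

The complexes in the next proof are defined by a sum condition in an abelian group, as are the sum complexes of \cite{LMR10} and Lew's example from $AG(2,3)$.

\begin{proof}[Proof of Theorem \ref{thm::exact}]
Let $V=\mathbb F_3^{k+1}$, and let $X$ be the complex whose missing faces are the $(d+1)$-subsets of $V$ with sum zero. Such subsets exist: adjoin to $d$ linearly independent vectors the negative of their sum. Every $d$-set lies in at most one missing face, so $n-\mu_{d-1}(X)=d+1$ by Lemma \ref{lem::Gram}. In view of Lemma \ref{lem::monotone}, it suffices to prove that
\begin{equation}\label{equ::goal}
n-\mu_k(X)\ge(d+1)\binom{k+1}{d}.
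\end{equation}

Let $\chi:\mathbb F_3\to\mathbb R$ send $0,1,-1$ to the real numbers $0,1,-1$, and put
\[\varphi(x_0,\ldots,x_k)=\chi(\det(x_0,\ldots,x_k)).\]
This function is alternating, and its support is the set of bases of $V$. Bases are faces of $X$, so $\varphi\in C^k(X)$, and $\|\varphi\|^2$ is the number of unordered bases.

Take a basis $\sigma$ and a $d$-subset $S\subseteq\sigma$, and let $v=-\sum_{a\in S}a$. Then $\theta=\sigma\cup\{v\}$ is a non-face of size $k+2$. We have $\varphi(\sigma[a\to v])=-\varphi(\sigma)$ for $a\in S$, and $\varphi(\sigma[a\to v])=0$ for $a\in\sigma\setminus S$. Hence $\delta\varphi(\theta)^2=(d+1)^2$ by \eqref{equ::swap}.

Up to a scalar, the elements of $\theta$ satisfy a unique linear relation, and its support is $S\cup\{v\}$. So $\theta$ arises from exactly $d+1$ pairs $(\sigma,S)$, one for each element of this support. There are $\binom{k+1}{d}\|\varphi\|^2$ pairs in all, and consequently
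\[\sum_{\theta\notin X}\delta\varphi(\theta)^2\ge(d+1)\binom{k+1}{d}\|\varphi\|^2.\]
Together with Lemma \ref{lem::identity}, this proves \eqref{equ::goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::steiner}]
By Lemma \ref{lem::Gram}, the hypothesis on $\mu_{d-1}(X)$ means that $n=(d+1)\binom{k+1}{d}$. Choose a nonzero $\varphi\in\ker L_k(X)$. By Lemma \ref{lem::local}, Lemma \ref{lem::Gram} and \eqref{equ::norms},
\[n\|\varphi\|^2\le\sum_\rho Q_d(\varphi_\rho)\le(d+1)\sum_\rho\|\varphi_\rho\|^2=n\|\varphi\|^2.\]
Thus equality holds throughout, and every $\varphi_\rho$ is a linear combination of the vectors $b_M$. These vectors have disjoint supports, so \eqref{equ::bM} gives the following fact.

\begin{enumerate}[(F)]
\item If $\varphi(\tau)\ne0$, then every $d$-subset $S$ of $\tau$ lies in a unique missing face $S\cup\{c\}$, and $\varphi(\tau[a\to c])=-\varphi(\tau)$ for every $a\in S$.
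\end{enumerate}

Let $t=k-d+3$. Fix a tuple $\sigma=(x_1,\ldots,x_t)H$, where $|H|=d-2$, such that $\varphi(\sigma)\neq0$. After scaling, we may assume that $\varphi(\sigma)=1$. Whenever $H\cup\{a,a'\}$ is a $d$-set contained in a missing face, let $a\circ a'$ denote the remaining vertex of that missing face. Then $a\circ a'=a'\circ a$ and $(a\circ a')\circ a'=a$.

By a \textit{move} we mean replacing one of the first $t$ entries of a tuple, say $a$, by $a\circ a'$, where $a'$ is another of these entries. By (F), every move is defined on every tuple obtained from $\sigma$ by moves, and it changes the sign of $\varphi$. In particular, all such tuples have distinct entries.

\begin{claim}\label{claim::3}
$n\ge2^t-1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim::3}]
For a nonempty set $T=\{i_1<\cdots<i_s\}\subseteq\{1,\ldots,t\}$, let
\[w_T=(\cdots(x_{i_1}\circ x_{i_2})\circ\cdots)\circ x_{i_s}.\]
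This vertex is obtained from $\sigma$ by successive moves in position $i_1$. Let $T\ne T'$ be two such sets. To prove that $w_T\ne w_{T'}$, we reach a tuple that has these two vertices in different positions. Let $i$ be the least element of the symmetric difference of $T$ and $T'$, say $i\in T$, and let $U=\{j\in T:j<i\}=\{j\in T':j<i\}$.

If $U=\varnothing$, we first produce $w_T$ in position $i$. The positions in $T'$ are all larger than $i$ and are still unchanged, so we can then produce $w_{T'}$ in position $\min T'$.

If $U\ne\varnothing$, we first produce $w_U$ in position $\min U$, and then replace $x_i$ by $x_i\circ w_U=w_{U\cup\{i\}}$. The positions larger than $i$ are still unchanged. Using them, we turn the entry in position $i$ into $w_T$, and the entry in position $\min U$ into $w_{T'}$.

Hence the $2^t-1$ vertices $w_T$ are distinct.
\end{proof}

Claim \ref{claim::3} is the first assertion of the theorem. Now let $d=2$, so that $H$ is empty, and suppose for a contradiction that $k\ge3$. Put
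\[u=x_1\circ x_2,\qquad v=u\circ x_3,\qquad w=v\circ x_4.\]
Displaying only the first four entries, we have the following sequences of moves from $\sigma=(x_1,x_2,x_3,x_4)$:
\begin{align*}
\sigma&\to(u,x_2,x_3,x_4)\to(v,x_2,x_3,x_4)\to(w,x_2,x_3,x_4),\\
\sigma&\to(x_1,u,x_3,x_4)\to(x_1,v,x_3,x_4)\to(x_1,w,x_3,x_4),\\
\sigma&\to(u,x_2,x_3,x_4)\to(u,x_2,v,x_4)\to(x_1,x_2,v,x_4)\to(x_1,x_2,w,x_4),\\
\sigma&\to(u,x_2,x_3,x_4)\to(u,x_2,v,x_4)\to(u,x_2,v,w)\\
&\to(u,x_2,x_3,w)\to(x_1,x_2,x_3,w).
\end{align*}
Thus $\varphi(\sigma[x_i\to w])$ equals $-1,-1,1,-1$ for $i=1,2,3,4$, respectively. The first two of these values show that $w\notin\sigma$. For $i\ge5$ we have $\varphi(\sigma[x_i\to w])=0$. Indeed, otherwise (F) would let us apply the first sequence of moves to $\sigma[x_i\to w]$, and $\varphi$ would be nonzero on a tuple containing $w$ twice. By \eqref{equ::swap},
\[\delta\varphi(w\sigma)=1-(-1-1+1-1)=3.\]
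Since $\delta_k\varphi=0$, the set $\theta=\sigma\cup\{w\}$ is not a face, and so it contains a missing triangle $M$. Then $\theta\setminus\{a\}$ can be a face only for the three vertices $a\in M$. But $\varphi$ is nonzero on $\theta\setminus\{a\}$ for the five vertices $a\in\{w,x_1,x_2,x_3,x_4\}$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm::Gamma}}\label{section::7}

\begin{proof}[Proof of Theorem \ref{thm::Gamma}]
There is nothing to prove if $\eta(X)=\infty$, so let $\eta(X)=k+1$, where $k\ge0$. Let $P$ be a vector representation of $X$, and let $y$ be admissible for $P$ with positive entries. By Theorem \ref{thm::Hodge}, there is a nonzero $\varphi\in\ker L_k^y$. Lemma \ref{lem::local}, Lemma \ref{lem::half} and \eqref{equ::norms} give
\[\sum_vy_v=W\le\sum_{r\in J(X)}\frac{r+1}{2}\binom{k+1}{r}.\]
The asserted inequality follows from Lemma \ref{lem::duality}.

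For the examples, suppose that $J(X)=\{d\}$ and that any two missing faces share at most $d-1$ vertices. For each $\sigma\in\binom V{d-1}$, the pairs $\{v,w\}$ with $\sigma\cup\{v,w\}\in\mathcal M_d(X)$ then form a matching. Let $P_\sigma$ send both ends of each of these pairs to the same unit vector, using orthogonal vectors for different pairs, and send all other vertices to $0$. This is a vector representation. A non-negative vector $y$ is admissible for it provided that $y_v+y_w\le1$ for all distinct $v,w$ lying in a common missing face.

If $X$ is the boundary of the $d$-simplex, take $y=\frac12\mathbf 1$. Lemma \ref{lem::duality} gives $\Gamma(X)\ge(d+1)/2$. Since $\eta(X)=d$, the inequality is an equality.

Finally, let $X$ be the complex of Section \ref{section::5} with $k=N-1$ and $|D_S|=1$ for all $S$. Its missing faces pairwise share at most $d-1$ vertices, and each contains exactly one vertex of $D$. Hence the indicator vector of $D$ is admissible, and $\Gamma(X)\ge|D|=\binom Nd$. By Claim \ref{claim::1}, $\eta(X)=N$.
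\end{proof}

\end{document}
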